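\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\tM}{\tilde M}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}
{\bf\large Gromov--Witten Invariants of Blow-ups\\ without Symplectic Cutting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hu proved that blowing up a point does not change the Gromov--Witten
invariants of genus at most one of a compact symplectic manifold. We deduce
this directly from the definition of the virtual class. A perturbation of the
Cauchy--Riemann equation that vanishes near the centre serves for the manifold
and its blow-up at once, and this reduces the theorem to a dimension count in
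the original manifold. The same comparison gives Hu's other formulas for
points, curves and surfaces.
\end{abstract}

\section{Introduction}

Gromov--Witten invariants were constructed for semipositive symplectic
manifolds by Ruan and Tian \cite{RT}, and in general by virtual techniques
\cite{FO,LT,R,Si}. Abouzaid--McLean--Smith \cite{AMS1,AMS2} and
Hirschi--Swaminathan \cite{HS} have since given an explicit global virtual
neighborhood of the moduli space, on which the virtual class is a single Thom
class. We take their construction as the definition of the invariants.

Gathmann \cite{G} treated point blow-ups of convex varieties in genus zero.
Hu \cite{H} treated all compact symplectic manifolds. His proof cuts the
manifold, then cuts its blow-up, and compares both with a relative invariant
through the degeneration formula of Li and Ruan \cite{LR}. Later genus zero
results use degeneration and virtual pull-backs \cite{La,Ma}, or virtual
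localization on a master space \cite{CD,LY}. Lee and Yun \cite{LY} also give
an algebraic version of Hu's proof.

The proof below needs no relative invariants, degeneration formula or
localization, and it never examines a curve in the exceptional divisor. We
perturb only away from the centre. The two invariants then agree as soon as
the curves meeting the centre have positive codimension among the perturbed
curves in the original manifold. The analytic inputs are those that already
enter the definition of the invariants.

Throughout, $(M,\omega)$ is a compact symplectic manifold of dimension $2n$,
and $p:\tM\to M$ is a small blow-up along a connected closed symplectic
submanifold $S$ of codimension $2r$. We assume $r\ge2$, since otherwise
$\tM=M$. Let $E$ be the exceptional divisor, $e$ the class of a line in a
fibre of $E\to S$, and $p^!A=PD\,p^*PD(A)$ for $A\in H_2(M)$. Put
$$
\cM=\overline{\cM}_{g,m}(M,A),\qquad
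\tilde\cM=\overline{\cM}_{g,m}(\tM,p^!A).
$$
Composing with $p$ and stabilizing gives a map $q:\tilde\cM\to\cM$. We write
$\Psi_{(A,g)}$ for the invariants of genus $g$ and $\Psi_A$ for those of genus
zero. The classes $\alpha_1,\dots,\alpha_m\in H^*(M)$ are arbitrary.

\head{Theorem 1.1:} If $S$ is a point, $g\le1$ and $A\ne0$, then
$q_*[\tilde\cM]^{\vir}=[\cM]^{\vir}$.

\medskip
The main theorem of \cite{H} follows. It and the next four theorems carry the
numbers they have there.

\head{Theorem 1.2:} If $S$ is a point and $g\le1$, then for every $A$
$$
\Psi^M_{(A,g)}(\alpha_1,\dots,\alpha_m)
=\Psi^{\tM}_{(p^!A,g)}(p^*\alpha_1,\dots,p^*\alpha_m). \eqno(1.1)
$$

The bound on the genus is sharp \cite{LY}, but it can be dropped in low
dimensions.

\head{Theorem 1.3:} Let $S$ be a point and $\dim_{\bf R}M\le6$. If $A\neq0$ or
$m\ge1$, then (1.1) holds in every genus.

\medskip
A point constraint can be exchanged for a blow-up.

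\head{Theorem 1.4:} If $S$ is a point and $A\ne0$, then
$$
\Psi^M_A(\alpha_1,\dots,\alpha_m,[pt])
=\Psi^{\tM}_{p^!A-e}(p^*\alpha_1,\dots,p^*\alpha_m).
$$

For centres of positive dimension we have the following.

\head{Theorem 1.5:} Let $S=C$ be a curve of positive genus, or a sphere with
$c_1(M)(C)\ge0$. Exclude the case in which $n=3$, $C$ is a sphere with
$c_1(M)(C)=0$, and $A$ is a positive multiple of $[C]$. Then (1.1) holds for
$g=0$.

\head{Theorem 1.6:} If $S$ is a product of two curves of positive genus, a
four-torus or a $K3$ surface, then (1.1) holds for $g=0$.

\medskip
The exclusions in Theorems 1.3--1.5 are not stated in \cite{H}, but the
formulas fail without them. For Theorem 1.3 see \cite{LY}. For Theorem 1.4 take
$A=0$, $m=2$ and $\alpha_1=\alpha_2=1$. For Theorem 1.5 see Example 4.1.

The closest earlier arguments are algebraic and in genus zero: Gathmann's
dimension count \cite{G}, and Lai's criterion \cite[\S3.2]{La} that $q$
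preserves virtual classes if every component of the virtual normal cone has
curves missing $S$ in its support. Enlarging the space of perturbations
replaces their hypotheses. Curves with two framings come from the proof that
global charts are independent of choices \cite{AMS1,HS}. Treating
perturbations through compactly supported cohomology follows Pardon \cite{P}.

Theorem 1.2 uses only Section 2 and the first two proofs of Section 3.

\section{Preliminary Results}

Subsections 2.1--2.3 recall standard material. The new step is
Proposition 2.3. In this section $A\ne0$.

We use rational \v Cech cohomology. For a space with a compact group action,
cohomology and dimension always refer to the quotient. A section $s$ of an
oriented orbibundle of rank $k$ over a locally compact space $T$ gives a map
$$
s_!:H^j_c(s^{-1}(0))\to H^{j+k}_c(T),
$$
multiplication by the pulled-back Thom class. It commutes with proper
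pull-back and with extension by zero, and $(s,s')_!=s_!s'_!$. For $Z\subset T$
closed, the sequence
$$
H^j_c(T\setminus Z)\to H^j_c(T)\to H^j_c(Z) \eqno(2.1)
$$
is exact. A locally compact subset of an orbifold that is covered by countably
many smooth images of manifolds of dimension at most $k$ has dimension at most
$k$, and so has no cohomology above degree $k$.

\subsection{The Blow-up}

Choose a tame almost complex structure $J_S$ on $S$ and a unitary connection on
the normal bundle $N_S$. Together they define an almost complex structure on
$N_S$, which is tame on a thin tube around $S$. Extend it to a tame $J$ on
$M$. If $S$ is a point, this just says that $J$ is standard on a ball.

Replacing each normal fibre by its complex blow-up gives $\tM$, with an almost
complex structure for which $p$ is holomorphic. It is tamed by the blow-up
forms $p^*\omega+\varepsilon\theta$ for small $\varepsilon>0$, where $\theta$
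is closed, supported near $E$, and positive on the fibres of $E\to S$. The
class $p^!A$ is characterized by $p_*p^!A=A$ and $E\cdot p^!A=0$. So a curve of
class $A$ that misses $S$ has class $p^!A$ in $\tM$.

\subsection{Moduli Spaces}

Let $Y$ be $M$ or $\tM$. Let a complex manifold $B$ parametrize a holomorphic
family of marked nodal curves $\Sigma_b$ with maps $\iota:\Sigma_b\to P$ to a
product of projective spaces. We assume that $\iota$ contracts some trees of
spheres and embeds the resulting curve. A {\it perturbation} is a smooth
section $\nu$ of $\overline{\rm Hom}_{\bf C}(TP,TY)$ over $P\times Y$. For a
finite-dimensional complex space $V$ of perturbations, let $\cN(B,V)$ consist
of the triples $(b,u,\nu)$ with $\nu\in V$, where $u:\Sigma_b\to Y$ lies in a
given class, is constant on the contracted trees, and solves
$$
\bar\partial_Ju=\nu(\iota,u)\circ d\iota. \eqno(2.2)
$$
This equation says that $(\iota,u)$ is holomorphic for an almost complex
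structure $J_\nu$ on $P\times Y$, which is tame for small $\nu$.

Let $D_u$ be the linearization of (2.2) in $u$. A point is {\it regular} if
$D_u\oplus V$ is onto. The regular points form an open set, which is an
oriented topological manifold of the expected dimension, submersive over $B$
and smooth along the fibres (\cite{Sw}; see also \cite[\S2.2]{HS}).

\head{Lemma 2.1:} Let $O\subset Y$ be open. Let $\Sigma'$ be a union of
components not contracted by $\iota$, each meeting $u^{-1}(O)$. Restrict $D_u$
to the sections over $\Sigma'$ that vanish on a given finite set. Together with
the perturbations supported in $P\times O$, this operator is onto.

\head{Proof:} These perturbations produce every $(0,1)$-form supported near a
general point of $\Sigma'\cap u^{-1}(O)$. An element of the cokernel therefore
vanishes on an open subset of each component, and is zero by unique
continuation. $\Box$

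\medskip
Suppose that a compact connected group $G$ acts on these data, with finite
stabilizers on an invariant open set $T\subset\cN(B,V)$. All spaces $V$ are
taken invariant. By the Fredholm property and the Peter--Weyl theorem, a
finite-dimensional invariant space of perturbations suffices in Lemma 2.1.
Constant trees are unobstructed, so any compact subset of $T$ becomes regular
for some $V'\supset V$.

Write $i_!$ for the map given by the section $\nu\bmod V$ on $\cN(B,V')$. Put
$d=\dim B+\dim V+{\rm ind}\,D_u-\dim G$. A class $\eta\in H^d_c(T)$ comes from
a relatively compact open subset. Choose $V'$ making this subset regular, and
define $\int_T\eta$ by evaluating $i_!\eta$ on the fundamental class. A further
enlargement gives the same number, because the smaller manifold is cut out
transversally in the larger. This integral has three properties.

\begin{enumerate}
\item[(a)] It commutes with extension by zero. For curves in an open set
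$O\subset Y$ it depends only on the data over $O$, since the added
perturbations can be supported there.
\item[(b)] It is unchanged by $i_!$. This holds by definition.
\item[(c)] Let $B'\to B$ be an equivariant submersion, with a second compact
connected group $G'$ acting freely on its fibres and commuting with $G$. Pull
back the curves and the equation, and let $T'\subset T\times_BB'$ be open and
invariant. Suppose that an equivariant section $\sigma$ over $T'$ vanishes, in
each fibre over $T$, transversally and positively along exactly one
$G'$-orbit, which varies continuously. Then
$\int_{T'}\sigma_!\eta=\int_T\eta$.
\end{enumerate}
For (c), enlarge $V$ so that $T'/G'\to T$ becomes a submersion of manifolds,
and integrate along its fibres. The Thom class of $\sigma$ has fibre
integral $1$.

\subsection{The Invariants}

\head{Theorem 2.2:} (\cite{HS}; see also \cite[\S2]{Hi}) Given $Y$, $g$, $m$
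and a nonzero class, there are the following data.
\begin{enumerate}
\item[(1)] A group $G=PU(N+1)$ and a smooth invariant Zariski open set $F$ in
a space of stable maps $\varphi:\Sigma\to\PP^N$. These maps are as in
Subsection 2.2, lie in no hyperplane, and satisfy $H^1(\varphi^*T\PP^N)=0$. We
call them {\it framings}.
\item[(2)] An oriented $G$-bundle $H\to F$ and a continuous equivariant
section $\sigma(\varphi,u)\in H_\varphi$, defined on an open set of pairs in
which $u:\Sigma\to Y$ is a smooth stable map.
\end{enumerate}
For every $(\Sigma,u)$ near the moduli space of holomorphic stable maps,
$\sigma(\cdot,u)$ vanishes transversally and positively along exactly one
$G$-orbit of framings of $\Sigma$, and this orbit varies continuously.

\medskip
Here $H_\varphi=H^1(\cO_\Sigma)\oplus\mathfrak{su}(N+1)$. The first component
of $\sigma$ compares $\varphi^*\cO(1)$ with a very ample bundle determined by
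$u$. Its zeros form a $PGL(N+1)$-orbit, in which the second component selects
a $G$-orbit.

If $T_0\subset\cN(F,0)$ is an invariant neighborhood of $\sigma^{-1}(0)$, the
virtual class is the functional
$$
\gamma\longmapsto\int_{T_0}\sigma_!\gamma . \eqno(2.3)
$$
In \cite{HS} the perturbations form a bundle rather than a fixed space $V$.
The direct sum of the two gives a chart in which both are cut out
transversally, so the result is the same. The invariant $\Psi$ is the value
of (2.3) on $\gamma=\ev^*\alpha$, where
$\alpha=\alpha_1\times\dots\times\alpha_m$.

\subsection{Comparison of the Two Manifolds}

Fix the data $(F,G,\sigma)$ for $M$ and $A$. Let $\cV$ be the space of
perturbations on $\PP^N\times M$ that vanish near $\PP^N\times S$. Each is also
a perturbation on $\PP^N\times\tM$, and we give $\cV$ the topology of smooth
convergence on both manifolds.

Consider the triples $(\varphi,u,\nu)$ with $\nu\in\cV$ and $(\varphi,u)$ a
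stable $J_\nu$-holomorphic map to $\PP^N\times M$. Let $T$ be any sufficiently
small invariant open neighborhood of the compact set $\{\nu=0,\ \sigma=0\}$.
Let $Z\subset T$ be the closed subset where $u$ meets $S$. A subscript $V$
imposes the condition $\nu\in V$. Thus $T_V$ is open in $\cN(F,V)$, and we call
its expected dimension $d_V$. For $\gamma\in H^*(\cM)$ put
$$
\gamma_V=(\nu,\sigma)_!\gamma\in H^*_c(T_V).
$$
Then $i_!\gamma_V=\gamma_{V'}$, and
$\int_{T_V}\gamma_V=\langle\gamma,[\cM]^{\vir}\rangle$ by (b).

\head{Proposition 2.3:} If $\gamma_V$ restricts to zero on $Z_V$ for some
$V\subset\cV$, then
$\langle q^*\gamma,[\tilde\cM]^{\vir}\rangle=\langle\gamma,[\cM]^{\vir}\rangle$.

\head{Proof:} Let $R$ be the space of triples $(\varphi,\tilde u,\nu)$ such
that $(\varphi,\tilde u)$ is a stable $J_\nu$-holomorphic map to
$\PP^N\times\tM$, the class of $\tilde u$ is $p^!A$, and the stabilization of
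$(\varphi,p\tilde u,\nu)$ lies in $T$. The resulting map $q:R\to T$ is proper
by Gromov compactness. The zero set of $(\nu,\sigma)\circ q$, modulo $G$, is
$\tilde\cM$.

Let $(\tilde F,\tilde G,\tilde\sigma)$ be the data of Theorem 2.2 for $\tM$.
Since $q$ is proper and $T$ is small, that theorem applies to every $\tilde u$
occurring in $R$. Let $F'$ be the space of pairs $(\psi,\varphi)$, where
$\psi\in\tilde F$ and $\varphi$ is a holomorphic map from the same curve to
$\PP^N$ whose stabilization lies in $F$. As $H^1(\varphi^*T\PP^N)=0$, the map
$F'\to\tilde F$ is a submersion, and $G$ acts freely on its fibres. The points
of $R_V$, equipped with a framing $\psi$ in the domain of $\tilde\sigma$, form
an open set $R'_V\subset\cN(F',V)$. In it
$\tilde\sigma^{-1}(0)/\tilde G=R_V$. Define
$$
I_V(\eta)=\int_{R'_V}\tilde\sigma_!\,q^*\eta,\qquad \eta\in H^*_c(T_V).
$$
We evaluate this by forgetting one framing or the other.

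First remove $\nu$ by (b), and then remove $\varphi$ by (c). This gives
$$
I_V(\gamma_V)=\int_{R'_0}\sigma_!\,\tilde\sigma_!\,q^*\gamma
=\langle q^*\gamma,[\tilde\cM]^{\vir}\rangle. \eqno(2.4)
$$
Property (c) applies because, for fixed $(\psi,\tilde u)$, the choices of
$\varphi$ are framings of the stable map $q(\tilde u)$. Exchanging the two
framings produces no sign, since $\dim G+{\rm rank}\,H$ is even.

Next, over $T_V\setminus Z_V$ the curves lie in $M\setminus S=\tM\setminus E$,
nothing is contracted, and $q$ is the identity. There $F'\to F$ is also a
submersion, so we can remove $\psi$ by (a) and (c):
$$
I_V(\eta)=\int_{T_V}\eta\qquad\mbox{for }\eta\in H^*_c(T_V\setminus Z_V).
\eqno(2.5)
$$
By hypothesis and (2.1), $\gamma_V$ comes from $T_V\setminus Z_V$. Now compare
(2.4) with (2.5). $\Box$

\subsection{Dimension Counts}

We say that an invariant locally closed set $Q\subset T$ has {\it codimension
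at least $k$} if every compact subset of every $Q_V$ has, for some
$V'\supset V$ in $\cV$, a neighborhood in $Q_{V'}$ of dimension at most
$d_{V'}-k$. By {\it strata} we mean the successive differences of a finite
filtration by closed invariant sets. For example, the dual graph of the domain
divides $Z$ into strata.

\head{Lemma 2.4:} If all strata of $Q$ have codimension at least $k$, then
every class in $H^j_c(Q_V)$ with $j>d_V-k$ is killed by $i_!$ for some
$V'\supset V$ in $\cV$.

\head{Proof:} Suppose first that there is one stratum. The class comes from a
relatively compact open set. So its image comes from an open subset of
$Q_{V'}$ whose dimension is less than the degree, and is zero. In general, by
induction we may enlarge $V$ so that the class vanishes on the complement of
the open stratum. By (2.1) it then comes from that stratum, and one more
enlargement kills it. $\Box$

\medskip
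For a point of $Z$, let $\Sigma_0$ be the union of the components that are
mapped into $S$ or contracted by $\varphi$. Call the point {\it free} if
$\Sigma_0$ is a union of trees of spheres, and on each of these spheres $D_u$
is onto even on the sections vanishing at any one given point. Constant
spheres in $\Sigma_0$ have this property.

\head{Lemma 2.5:} A stratum of free points of $Z$ whose domains have a fixed
dual graph with $\delta$ nodes has codimension at least $2\delta+2r-2$.

\head{Proof:} Let $z\in\Sigma$. Solve the linearized equation on each tree of
$\Sigma_0$ one sphere at a time, starting at $z$ if the tree contains it. Then
solve it on the other components by Lemma 2.1. This shows that
$D_u\oplus\cV$ is onto on the sections vanishing at $z$. Near a compact set a
single $V'$ suffices for all $z$. There the solutions with the given dual graph
form an orbifold of dimension $d_{V'}-2\delta$, and evaluation at a moving
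point of any component is a submersion. So the pairs consisting of a solution
and a point mapped to $S$ have dimension $d_{V'}-2\delta+2-2r$. $\Box$

\section{Blow-up at a Smooth Point}

In this section $S=\{x\}$ and $r=n\ge2$.

\head{Proof of Theorem 1.1:} Let $\gamma$ have degree equal to the virtual
dimension, so that $\gamma_V$ has degree $d_V$. By Proposition 2.3 and
Lemma 2.4, it suffices to divide $Z$ into strata of positive codimension. Fix
a dual graph, with $\delta$ nodes. Lemma 2.5 deals with the free points, and
for $g=0$ all points are free.

Let $g=1$, and call the smallest subcurve of arithmetic genus one the core. A
point fails to be free exactly when its core is mapped to $x$, which is a
closed condition. Equation (2.2) then holds automatically on the core, because
$\nu$ vanishes near $x$. These solutions are therefore governed by $D_u$
acting from sections to forms that vanish on the core. The rest of the curve
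consists of trees, so this operator together with $\cV$ is onto, as in
Lemma 2.5. Its index is
$$
{\rm ind}\,D_u-2n\,\chi(\cO_{\rm core})={\rm ind}\,D_u .
$$
Hence the stratum has codimension at least $2\delta$. Since $A\ne0$, the core
is not the whole curve, and so $\delta\ge1$. $\Box$

\head{Proof of Theorem 1.2:} For $A\ne0$, evaluate Theorem 1.1 on
$\ev^*\alpha$.

For $A=0$ we may assume $2g-2+m>0$, as otherwise there are no stable maps. Then
$\cM=\overline{\cM}_{g,m}\times M$, and the virtual class is dual to the Euler
class of $\mathbb E^*\otimes TM$, where $\mathbb E$ is the Hodge bundle
\cite[\S3.1]{Hi}. The virtual dimension is positive, so we may assume that
$\alpha_1\cdots\alpha_m$ has positive degree. This class can be supported
outside a ball around $x$, where $M$ and $\tM$ agree. $\Box$

\head{Proof of Theorem 1.3:} The case $A=0$, $m\ge1$ is proved as above. Let
$A\ne0$, and choose $J$ generic outside a ball around $x$. Every nonconstant
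curve leaves the ball. So simple curves of genus $h$ and class $A'$ form a
space of dimension $2\kappa$, where
$$
\kappa(h,A')=c_1(A')+(3-n)(h-1),
$$
and passing through $x$ lowers the dimension by $2n-2$
(\cite[Ch.~3]{MS}, \cite[Ch.~4]{W}). In particular $\kappa\ge0$ for every
simple curve.

Take a stable map in $\cM$, and replace each nonconstant component by the
simple curve that it covers. Since $n\le3$, the Riemann--Hurwitz formula shows
that this does not increase $\kappa$. The geometric genera $h_v$ of the
nonconstant components satisfy $\sum(h_v-1)\le g-1$. So the values of $\kappa$
on the simple curves add up to at most $\kappa(g,A)$.

All marked points are mapped to these simple curves. The stable maps through
$x$ therefore have an image in $M^m$ of dimension at most
$2(\kappa(g,A)+m)-(2n-2)$, which is less than the virtual dimension. Hence
$\ev^*\alpha$ vanishes on them, and Proposition 2.3 applies with $V=0$. $\Box$

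\head{Proof of Theorem 1.4:} Let $\gamma=\ev^*\alpha$. Both sides vanish unless
$\gamma_V$ has degree $d_V-2n+2$. Each side is the value on $\gamma_V|_{Z_V}$
of a functional on $H^*_c(Z_V)$ that is compatible with $i_!$. For the right
side, construct $I_V$ using the class $p^!A-e$. Formula (2.4) still holds, and
$q(R)\subset Z$ because $E\cdot(p^!A-e)=1$. For the left side, the chart with
one more marked point is the universal curve over $T_V$ \cite{HS}. The class
$[pt]$ is supported on the locus $\{u(z)=x\}$, which lies over $Z_V$.

Let $Z^\circ\subset Z$ be the open subset where the domain is smooth and
$u^{-1}(x)$ is a single point $z$ with $du(z)\ne0$. Its complement has three
strata: nodal curves, smooth curves with a critical point over $x$, and the
remaining curves, which pass through $x$ at least twice. Their codimensions are
at least $2n$, $4n-2$ and $4n-4$. The first bound is Lemma 2.5. The others
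follow from Lemma 2.1, whose proof also allows a double zero at a point near
which $D_u$ is the standard $\bar\partial$. All three exceed $2n-2$. By
Lemma 2.4 and (2.1), we may assume that $\gamma_V|_{Z_V}$ comes from a
relatively compact open subset of $Z^\circ_V$. After a further enlargement,
this subset is regular and evaluation at $z$ is a submersion there.

The left functional is now integration over $Z^\circ_V$. Over $Z^\circ_V$ the
space $R_V$ consists of the proper transforms $\tilde u$, since these already
have class $p^!A-e$. Near $z$, the map $dp$ identifies holomorphic sections of
$\tilde u^*T\tM$ with holomorphic sections $\xi$ of $u^*TM$ such that
$\xi(z)\in{\rm im}\,du(z)$. This is the linearization of the condition that
$u$ pass through $x$. So $\tilde u$ is regular. The orientations agree, since
this identification persists when $D_u$ is deformed to its complex linear
part. By (c), the right functional is also integration over $Z^\circ_V$.
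$\Box$

\section{Blow-up along Submanifolds}

In this section $g=0$. For $A=0$ the invariants are triple intersection
numbers, which $p^*$ preserves. So let $A\ne0$. If every point of $Z$ is free,
then Lemmas 2.4 and 2.5 and Proposition 2.3 give
$q_*[\tilde\cM]^{\vir}=[\cM]^{\vir}$, and hence (1.1).

\head{Proof of Theorem 1.6:} It suffices to choose $J_S$ with no nonconstant
holomorphic spheres, for then every point is free. For a product or a torus,
$\pi_2(S)=0$ and any $J_S$ will do. A symplectic $K3$ surface has $c_1=0$
\cite{T}. Simple spheres in it have expected dimension $-2$, so a generic $J_S$
has none. $\Box$

\head{Proof of Theorem 1.5:} If $C$ has positive genus, every point is free.
Let $C$ be a sphere and put $c=c_1(M)(C)$. Choose $J$ near $C$ to come from a
holomorphic structure on $N_C$, which has degree $c-2$. If $c\ge2$, take a sum
of line bundles of nonnegative degree. Then again every point is free.

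There remain $c=0$ and $c=1$. Take
$N_C=\cO(-1)^{\oplus(2-c)}\oplus\cO^{\oplus(n-3+c)}$. In a closed tube $U$
around $C$, every nonconstant holomorphic sphere covers one of the disjoint
parallel copies $C_t$ of $C$, where $t\in{\bf C}^{n-3+c}$. Multiple covers are
obstructed. We therefore use a perturbation that depends only on their images
and degrees. It is a multisection in the sense of \cite{FO}, and it fixes
coordinates on the domain by integrals, as in \cite{Si}.

\head{Step 1: Coordinates.} For a point of $T$, a {\it coordinate} is a
holomorphic map $w:\varphi(\Sigma)\to\PP^1$ of degree one. It is an isomorphism
on one component, which {\it carries} it, and is constant on the others. Its
{\it moments} are the numbers
$$
\int_\Sigma h(w,u)\,u^*\omega,\qquad h\in C^\infty(\PP^1\times M).
$$
Let $u_0\in\cM$, and let $w_0$ be carried by a nonconstant component. A
one-parameter subgroup of $PSL_2({\bf C})$ fixing all moments would preserve
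the graph of $u_0w_0^{-1}$, which is impossible. So some six moments are local
coordinates on the orbit of $w_0$. Choose a smooth function $\chi$ of finitely
many moments, with values in $[0,1]$ and positive at $(u_0,w_0)$, such that on
its support:
\begin{enumerate}
\item[(i)] the derivative of the six moments along the orbit, which is itself
a matrix of moments, is invertible;
\item[(ii)] three fixed functions on $\PP^1$ with disjoint supports have
moments bounded away from zero.
\end{enumerate}
A {\it patch} is a coordinate with $\chi>0$ whose six moments have the same
values as at $(u_0,w_0)$.

Over a convergent sequence in $T$, degenerating coordinates concentrate the
area at no more than two points of $\PP^1$. So by (ii) the coordinates in the
support of $\chi$ form a proper family over $T$. By (i) the patches are then
finite in number, move continuously, and appear or disappear only where
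$\chi=0$. As $\cM$ is compact, we can make finitely many such choices and
shrink $T$ so that every component of positive area carries a patch. We may
also assume that each point has at most $L$ patches, and that the pairs
$(\varphi,w)$ that occur lie in a compact set.

\head{Step 2: A dimension count.} Take small perturbations $\nu_1,\dots,\nu_L$
on $\PP^1\times M$ that vanish on $\PP^1\times U$. For an injective labelling
$\ell$ of the patches by $\{1,\dots,L\}$, consider the equation
$$
\bar\partial_Ju=\sum_w\chi(u,w)\,\nu_{\ell(w)}(w,u)\circ dw. \eqno(4.1)
$$
Put $D=c_1(A)+n-3+m$. We claim that, for generic $\nu_1,\dots,\nu_L$, the
points of $Z$ solving (4.1) have an image in $M^m$ of dimension less than $2D$.

Call a component {\it active} if it carries a patch and leaves $U$. The other
components are $J$-holomorphic. So each maximal tree of them is constant or
covers some $C_t$. For each such tree, retain only its image, its degree, and
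the images of its marked and attaching points. The equations on the active
components depend smoothly on these reduced data and on nothing else in the
trees, because a patch carried by an active component is constant on each tree.

Distinct patches have distinct labels. By varying the $\nu_j$, we see that a
cokernel element vanishes wherever an active component lies outside $U$. The
derivatives of $\chi$ and $w$ contribute only there, so unique continuation
applies as in Lemma 2.1. We now apply the Sard--Smale theorem, in Floer's
$C^\varepsilon$ space, to each of the countably many combinatorial types and
local choices of labelled patches. For generic $\nu_j$ the reduced
configurations are cut out transversally. So are the conditions at their nodes,
and the condition that an active component meet $C$.

Consider a piece, that is, an active component or a maximal tree, with class
$A'$ and $s$ special points. It contributes complex dimension at most
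$c_1(A')+n-3+s$. For an active component this is the index. A constant tree
contributes $n$ and has $s\ge3$. A nonconstant tree contributes $n-3+c+s$, and
$c\le c_1(A')$ because $c\ge0$. If $\delta$ nodes join the pieces, the total is
at most
$$
c_1(A)+(n-3)(\delta+1)+m+2\delta-n\delta=D-\delta .
$$
This proves the claim when $\delta>0$. If the curve is one active component,
meeting $C$ lowers the dimension by $n-2>0$. If it is one tree, it lies in $C$
and $A=k[C]$ with $k\ge1$. Its marked points then range over a set of complex
dimension $m$, and $m<kc+n-3+m=D$ outside the excluded case. The claim follows.

\head{Step 3: Vanishing on $Z_V$.} Extend $w$ equivariantly to a tubular
neighborhood of the universal curve in $\{(\varphi,w)\}\times\PP^N$. Pull back
the $\nu_j$, take antilinear parts and cut off. This writes the right side of
(4.1) as $f_\ell\circ d\varphi$ with $f_\ell\in\cV$. At a point with $k$
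patches, list each $f_\ell$ exactly $(L-k)!$ times. We obtain a continuous
equivariant map $f$ from $T$ to unordered $L!$-tuples in a small compact subset
of $\cV$.

The zeros in $Z$ of the branches of $(\nu-f,\sigma)$ form a compact set. We may
assume $\deg\alpha=2D$. By Step 2, $\alpha$ vanishes on a neighborhood $O$ of
the image of this set in $M^m$.

Using the Peter--Weyl theorem, a partition of unity and averaging over $G$,
approximate $f$ by an equivariant $f'$ with values in a finite-dimensional
$V\subset\cV$. By Gromov compactness, if the approximation is close enough then
$\ev$ maps the zeros of $(\nu-f',\sigma)$ in $Z_V$ into $O$. Ordering the
branches of $f'$ gives a space $Z^\sharp$ whose quotient by a finite group is
$Z_V$. So $H^*_c(Z_V)$ injects into $H^*_c(Z^\sharp)$. On $Z^\sharp$ the first
branch $f'_1$ gives a homotopy of sections $(\nu-\lambda f'_1,\sigma)$,
$0\le\lambda\le1$, whose zero set is compact because $f'$ is small. The Thom
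class of $(\nu,\sigma)$ therefore comes from $\ev^{-1}(O)$, and its product
with $\ev^*\alpha$ is zero. Thus $(\ev^*\alpha)_V$ vanishes on $Z_V$, and
Proposition 2.3 completes the proof. $\Box$

\head{Example 4.1:} Let $M$ be the projective completion of
$\cO(-1)\oplus\cO(-1)$ over $\PP^1$, and let $C$ be the zero section. The
divisor at infinity misses $C$ and has ample normal bundle. So $C$ is the only
curve in its class, and $\Psi^M_{[C]}=1$. A stable map of class $p^![C]$ would
project onto $C$, and so would lie in $E=\PP^1\times\PP^1$. This contradicts
$E\cdot p^![C]=0$, since $E$ has normal bundle $\cO(-1,-1)$. Hence
$\Psi^{\tM}_{p^![C]}=0$, and the exclusion in Theorem 1.5 is necessary.

\end{document}
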